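\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\NN}{{\mathcal N}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sliding singularities on extremal surfaces]
{Systolically extremal nonpositively curved surfaces by sliding a singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C23; Secondary 53C20}

\keywords{systole, extremal metrics, nonpositive curvature, piecewise flat surfaces, first variation}


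\begin{abstract}
Katz and Sabourau proved that every local infimum of the systolic area
among nonpositively curved surfaces of genus~$g$ is attained by a
piecewise flat metric with at most $2^{25}g^4\log^2 g$ conical
singularities.  We give a simpler proof.  In place of their kite
surgery, we move one vertex of a Euclidean triangulation along a line.
In place of the case-by-case verification that the surgery preserves
the systole, we use a single first variation inequality.  The proof
covers both the Gromov--Hausdorff and the Lipschitz topologies.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The shortest noncontractible loops of a closed surface~$M$ are called
\emph{systolic}, and their length is the \emph{systole} $\sys(M)$.  The
metrics of least area for a given systole were found by Loewner on the
torus, by Pu~\cite{Pu} on the projective plane and by
Bavard~\cite{Ba86} on the Klein bottle.  In higher genus,
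Gromov~\cite{Gr83} discussed extremal metrics in a weak sense, and
Calabi~\cite{Ca} studied the equations that regular ones must satisfy.

More is known when the curvature is required to be nonpositive.  Katz
and Sabourau determined the extremal metrics in genus two~\cite{KS06}
and on Dyck's surface~\cite{KS15}.  They then proved in~\cite{KS} that
piecewise flat extremal metrics exist in every genus; see
\cite{KS24,KS26} for their later lower bounds on the area.  We know of
no other proof of the existence theorem.  The aim of this note is to
give a simpler one.

\subsection{Statement of the problem}

All surfaces below are closed and orientable, of genus $g\geq2$.  The
\emph{systolic area} of~$M$ is
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}.
\]
Let $\HH_g$ be the space of nonpositively curved Riemannian surfaces of
genus~$g$ with conical singularities allowed.  Such a metric is locally
of the form $e^{2u}|z|^{2\beta}|dz|^2$, where $\beta\geq0$ and $u$ is
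continuous; away from the origin, $u$ is smooth and the Gaussian
curvature is nonpositive.  The total angle at the origin is
$2\pi(1+\beta)$.  We give $\HH_g$ either the Gromov--Hausdorff or the
Lipschitz topology.

\begin{definition}[\cite{KS}]
A number $\mu>0$ is a \emph{local infimum} of the systolic area if
\begin{equation}\label{eq:local}
\mu=\inf_{\UU}\sigma<\inf_{\partial\UU}\sigma
\end{equation}
for some open set $\UU\subseteq\HH_g$.  It is \emph{attained} by~$M$ if
$M\in\UU$ and $\sigma(M)=\mu$.
\end{definition}

The choice $\UU=\HH_g$ gives the global infimum.

\subsection{Main result}

Let $Q(g)$ be the largest size of a family of noncontractible simple
loops on a surface of genus~$g$, any two of which are nonhomotopic and
meet at most once.  Logarithms are natural unless a base is shown.

\begin{theorem}\label{theo:main}
For either topology, every local infimum of the systolic area on
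$\HH_g$ is attained by a nonpositively curved piecewise flat metric with
at most
\[
\NN_0=16\,\bigl(Q(g)+8g^2\bigr)^2
\]
conical singularities.  Moreover, $\NN_0\leq2^{25}g^4\log^2g$ and
$\NN_0\leq2^{30}g^4$.
\end{theorem}

With the first estimate, this is \cite[Theorem~1.6]{KS}.  As there, the
estimate rests on Greene's bound for~$Q(g)$.  The removal of the
logarithm in the second estimate is due entirely to a later bound of
Aougab and Gaster; see Theorem~\ref{theo:Q}.

\section{Strategy}

\subsection{The scheme of Katz and Sabourau}

Let $\PP_N\subseteq\HH_g$ be the set of piecewise flat surfaces with at
most~$N$ singularities.  We keep the general plan of~\cite{KS}:
approximate by piecewise flat metrics, minimize~$\sigma$ in~$\PP_N$, and
bound the number of singularities of a minimizer independently of~$N$.
For the last step, one cuts the surface along systolic loops into a
bounded number of pieces, and lowers~$\sigma$ when a piece contains too
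many singularities.

In \cite[\S\S6--7]{KS}, $\sigma$ is lowered by cutting out a kite between
two singularities and closing the hole.  Bilipschitz maps are then built
to compare the two surfaces.  Finally, the systole is shown to be exactly
preserved, by three different arguments according to the position of the
kite relative to the systolic loops.

\subsection{A first order argument}

The area decreases linearly in the deformation parameter~$t$, so we can
afford to lose $o(t)$ in the systole.  To use this freedom, we realize
the deformation on a fixed triangulation, by sliding one vertex
(Section~\ref{sec:slide}).  Lipschitz continuity is then automatic, and
the change in length of every loop is controlled by one explicit
integral.  The comparison of systoles comes down to the monotonicity of
the cosine on $[0,\pi]$ (Section~\ref{sec:variation}).

Differentiating a minimum by looking only at the minimizers is a
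classical device, see Danskin~\cite{Da}.  First variation arguments for
the systole appear in \cite{Ba92,Ca}.  Sections~\ref{sec:compact}
to~\ref{sec:decomp} are preparatory.  They follow ideas from
\cite[\S\S3--5 and~8]{KS}, but no result of that paper is assumed.

\subsection{Conventions}

Unless stated otherwise, $\HH_g$ carries the Lipschitz topology, for
which $\sigma$ is continuous.  We use the following standard facts;
see~\cite{BH}.  The universal cover of a surface in~$\HH_g$ is CAT(0).
Hence distinct geodesic arcs with the same endpoints are not homotopic.
A geodesic of a piecewise flat surface is straight at regular points and
makes an angle at least~$\pi$ on both sides at singularities.  Systolic
loops are simple closed geodesics, and we count them without regard to
orientation or parametrization.

\section{Approximation and existence of minimizers}\label{sec:compact}

\begin{proposition}\label{prop:dense}
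The union of the sets $\PP_N$ is dense in~$\HH_g$.
\end{proposition}

\begin{proof}
Burago \cite[Lemmas~3 and~7]{Bu} proves the following for every closed
surface of bounded integral curvature with no point of total angle zero,
and in particular for every $M\in\HH_g$.  Given $\varepsilon>0$, there is
a geodesic triangulation in which each triangle has diameter less
than~$\varepsilon$ and admits a $(1+\varepsilon)$-bilipschitz map,
isometric on each side, onto the Euclidean triangle with the same side
lengths.  Glue these Euclidean triangles together.  The resulting surface
is $(1+\varepsilon)$-bilipschitz to~$M$.  It is nonpositively curved
because, by CAT(0) comparison, no angle has decreased.
\end{proof}

\begin{proposition}\label{prop:min}
Let $c>0$, and let $\VV$ be a union of path components of
$\{\sigma<c\}\subseteq\HH_g$.  If $\VV\cap\PP_N$ is nonempty, then
$\sigma$ has a minimum on it.
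\end{proposition}

A minimizing sequence may fail to converge in the Lipschitz topology.
Indeed, maps with bilipschitz constant close to~$1$ almost preserve total
angles, whereas angle excesses add up when singularities collide.  We
will therefore join the sequence to its limit by a path.

\begin{proof}
We use the conformal description of flat metrics~\cite[\S5]{Tr}.  On a
fixed surface~$S$, choose hyperbolic metrics~$h_\tau$ representing the
points~$\tau$ of the Teichm\"uller space~$\mathcal T_g$ and varying
continuously in the $C^\infty$ topology~\cite{EE}.  Let
$G_\tau(p,\cdot)$ be the Green function of~$h_\tau$, that is, the
solution of $\Delta G=2\pi\delta_p-\frac1{2g-2}$ with mean zero.  By
elliptic regularity, $G_\tau(p,y)-\log d_{h_\tau}(p,y)$ is continuous in
$(\tau,p,y)$.  Put
\[
X=\mathcal T_g\times S^N\times
\Bigl\{\beta\in[0,\infty)^N:\ \sum_i\beta_i=2g-2\Bigr\},
\]
and for $\xi=(\tau,p,\beta)\in X$ put
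\[
\Phi(\xi)=\exp\Bigl(2\sum_i\beta_i\,G_\tau(p_i,\cdot)\Bigr)\,h_\tau .
\]
This metric is flat away from the~$p_i$, and each $p_i$ contributes
$2\pi\beta_i$ to the angle excess at its location.  Up to isometry and
scaling, every surface of~$\PP_N$ is of this form.  Let
$X^\circ\subseteq X$ be the set where the $p_i$ are distinct.

\smallskip
\emph{Step 1: $\sigma\circ\Phi$ is continuous on~$X$.}
Let $\xi_n\to\xi=(\tau,p,\beta)$.  The metrics $\Phi(\xi_n)$ are bounded
above by $C^2h_\tau$ for some~$C$.  They converge uniformly
to~$\Phi(\xi)$ outside the $h_\tau$-disks of any small
radius~$\varepsilon$ about the~$p_i$.  So the areas converge, and so do
the systoles of the surfaces obtained by collapsing each disk to a point.
A systolic loop of a collapsed surface is simple, hence visits each
collapsed disk at most once.  Collapsing therefore changes the systole by
at most $2NC\varepsilon$, and the claim follows.

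\smallskip
\emph{Step 2: $\Phi\colon X^\circ\to\HH_g$ is continuous.}
Let $\xi_n\to\xi$ in~$X^\circ$.  After pulling back by diffeomorphisms
tending smoothly to the identity, we may assume that the points~$p_i$,
and the hyperbolic metric near them, do not depend on~$n$.  In a small
conformal disk $\{|z|\leq1\}$ centered at~$p_i$, we then have
$\Phi(\xi_n)=e^{2u_n}|z|^{2\beta_{i,n}}|dz|^2$, where the continuous
functions~$u_n$ converge uniformly.  Let
$\kappa_n=(1+\beta_i)/(1+\beta_{i,n})$, which tends to~$1$.  The map
given in polar coordinates by
$(r,\vartheta)\mapsto(r^{\kappa_n},\vartheta)$ pulls
$|z|^{2\beta_{i,n}}|dz|^2$ back to
\[
r^{2\beta_i}\bigl(\kappa_n^2\,dr^2+r^2d\vartheta^2\bigr).
\]
Extended by the identity outside the disks, these maps from $\Phi(\xi)$
to $\Phi(\xi_n)$ have bilipschitz constants tending to~$1$.

\smallskip
\emph{Step 3: the minimizer.}
Since $\VV$ is invariant under scaling, there is a minimizing sequence of
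the form $\Phi(\xi_n)$ in $\VV\cap\PP_N$.  By the length--area
inequality, every noncontractible annulus in $\Phi(\xi_n)$ has modulus at
most $\sigma(\Phi(\xi_n))<c$.  Short hyperbolic geodesics have collars of
large modulus \cite[Theorem~4.1.1]{Bus}, so the hyperbolic systoles are
bounded away from zero.  By Mumford's theorem~\cite{Mu}, the conformal
classes stay in a compact part of moduli space.  After changing markings
and passing to a subsequence, $\xi_n$ thus converges to some $\xi\in X$.
By Step~1, $\sigma(\Phi(\xi))$ is the infimum of~$\sigma$ on
$\VV\cap\PP_N$.

It remains to show that $\Phi(\xi)\in\VV$.  The set
$W=\{\sigma\circ\Phi<c\}$ is open in~$X$ and contains~$\xi$, so it
contains a path from some~$\xi_n$ to~$\xi$.  We can prolong both ends of
this path into~$X^\circ$ without changing the metrics: wherever several
$p_i$ coincide, transfer all their weight to one of them, and then move
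the others away.  The diagonals $\{p_i=p_j\}$ have codimension two, so a
small perturbation with fixed endpoints puts the whole path in
$W\cap X^\circ$.  By Step~2, its image is a path in $\{\sigma<c\}$ from
$\Phi(\xi_n)$ to~$\Phi(\xi)$.
\end{proof}

\section{Singular systolic loops}\label{sec:loops}

In Sections~\ref{sec:loops} to~\ref{sec:variation}, $M$ is a surface
in~$\PP_N$, and $\theta_p$ is its total angle at~$p$.

\begin{definition}
A singularity~$p$ is \emph{small} if $\theta_p<4\pi$, and \emph{large}
otherwise.  (The threshold in~\cite{KS} is~$3\pi$.)  A systolic loop is
\emph{singular} if it contains a singularity.
\end{definition}

The Gauss--Bonnet formula $\sum_p(\theta_p-2\pi)=4\pi(g-1)$ shows that
there are at most $2g-2$ large singularities, and that
\begin{equation}\label{eq:large}
\sum_{p\text{ large}}\theta_p\leq8\pi(g-1).
\end{equation}

\begin{lemma}\label{lem:loops}
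Two distinct systolic loops that meet do so in an arc, in one point or in
two points.  The number~$m$ of singular systolic loops satisfies
\[
m\leq2\,Q(g)+16(g-1)^2 .
\]
\end{lemma}

\begin{proof}
Scale so that $\sys(M)=1$.  Suppose that $x$ and~$y$ lie in different
components of the intersection of two systolic loops.  Each loop contains
an arc of length at most~$\frac12$ from $x$ to~$y$.  These two geodesic
arcs are distinct, so they form a noncontractible loop, and both have
length~$\frac12$.  Thus points in different components are antipodal,
which forces the intersection to be $\{x,y\}$.  This proves the first
assertion.

Any two geodesic arcs of length~$\frac12$ from $x$ to~$y$ form a systolic
loop, and so make angles at least~$\pi$ at both ends.  There are
therefore at most $\min(\theta_x,\theta_y)/\pi$ such arcs.  In the
situation above there are at least four, so $x$ and~$y$ are large.
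By~\eqref{eq:large}, the number of systolic loops having disconnected
intersection with another one is at most
\[
\sum_{\{x,y\}\text{ large}}\frac{\theta_x\theta_y}{2\pi^2}
\leq\frac1{4\pi^2}\Bigl(\sum_{p\text{ large}}\theta_p\Bigr)^2
\leq16(g-1)^2 .
\]

Any two of the other systolic loops can be perturbed to meet at most
once.  Passing to geodesic representatives for a hyperbolic metric, we
see that they lie in at most $Q(g)$ homotopy classes.  By the flat strip
theorem \cite[II.2.13]{BH}, the systolic loops in one class sweep out a
flat cylinder, possibly of height zero, and only its boundary loops can
be singular.  So each class contributes at most two to~$m$.
\end{proof}

The next result is needed only to estimate $\NN_0$ numerically.

\begin{theorem}[Greene~\cite{Gre}; Aougab--Gaster~\cite{AG}]\label{theo:Q}
We have, respectively,
\[
Q(g)\leq1300\,g^2\log g\qquad\text{and}\qquad Q(g)\leq8064\,g^2 .
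\]
\end{theorem}

The second inequality follows from the bound $2016\chi^2+338|\chi|$
of~\cite{AG}, where $\chi=2-2g$.  Greene leaves his constant implicit.
With $s=8(g-1)(2g-1)$, the proofs of \cite[Lemma~2 and Theorem~3]{Gre}
show that at most $8s\lceil\log_2s\rceil\leq896\,g^2\log_2g$ loops of a
family meet another one, as noted in a similar form in \cite[\S4]{KS}.
At most $3g-3$ loops meet no other, and this gives the constant above.
Alternatively, the first inequality follows from the second when
$g\geq504$, and from Przytycki's bound $Q(g)\leq16g^3$
\cite[Theorem~1.4]{Pr} when $g\leq504$.

\section{Systolic decomposition and free arcs}\label{sec:decomp}

\begin{definition}\label{def:free}
Let $[p,q]$ be an embedded geodesic arc from a small singularity~$p$ to a
singularity $q\neq p$, with no singularity in its interior.  The arc is
\emph{free} if every systolic loop that meets $[p,q)$ contains $[p,q]$.
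\end{definition}

No condition is imposed on loops that meet the arc only at~$q$.

\begin{lemma}\label{lem:singular}
In Definition~\ref{def:free}, it suffices to test singular systolic loops.
\end{lemma}

\begin{proof}
A nonsingular systolic loop that meets $[p,q)$ crosses it transversally
and lies in a flat cylinder.  Translate the loop parallel to itself so
that the crossing point moves toward~$p$.  Stop when the loop first
contains a singularity, which happens at the latest when the crossing
point reaches~$p$.  We obtain a singular systolic loop through a point
$x\in[p,q)$, and neither of its two directions at~$x$ is that of $[x,q]$.
Being simple, it does not contain $[p,q]$.
\end{proof}

\begin{proposition}\label{prop:free}
If $M$ has more than $\NN_0$ singularities, then it contains a free arc.
\end{proposition}

\begin{proof}
We use the $m$ singular systolic loops to cover~$M$ by three kinds of
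pieces, which we count using Lemma~\ref{lem:loops}.
\begin{enumerate}
\item
Each pair of loops gives at most two \emph{vertices}: the points of their
intersection, or its endpoints if it is an arc.  There are at most $m^2$
vertices.
\item
Remove from each loop the vertices given by the pairs to which it
belongs, and call the remaining components \emph{edges}.  There are at
most $2m^2$ edges.  A singular systolic loop that meets an edge contains
it.
\item
The \emph{faces} are the components of the complement of the $m$ loops.
If the loops are drawn one at a time, the $j$th has at most $2j-1$
components outside the previous ones, and each creates at most one new
face.  So there are at most $m^2+1$ faces.
\end{enumerate}
There are thus at most $4m^2+1$ pieces and at most $2g-2$ large
singularities.  By Lemma~\ref{lem:loops},
\[
4m^2+2g-1\leq4(m+g)^2\leq\NN_0 .
\]
Hence some edge or face contains two small singularities $p$ and~$p'$.

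In an edge, let $q$ be the first singularity after~$p$ on the way
to~$p'$.  Every singular systolic loop that meets $[p,q]$ contains it.

In a face, take a shortest path from $p$ to~$p'$ in the completion of the
face for its path metric.  Let $q$ be the first point after~$p$ that is
singular or lies on the boundary.  At a boundary point that is regular
in~$M$, the face has angle at most~$\pi$, since a straight loop passes
there.  A path reaching such a point from the interior and then
continuing can be shortened.  So $q$ is a singularity.  The arc $[p,q)$
lies in the face, and therefore meets no singular systolic loop.

In both cases $[p,q]$ is free, by Lemma~\ref{lem:singular}.
\end{proof}

\section{The sliding move}\label{sec:slide}

Let $[p,q]$ be a free arc of length~$\ell$, and write
\[
\theta_p=2\pi+2\alpha,\qquad 0<\alpha<\pi .
\]
Choose a triangulation of~$M$ by Euclidean triangles, not necessarily
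simplicial, in which all singularities are vertices and $[p,q]$ is an
edge.  After bisecting some edges, we may assume that no edge is a loop.

List the triangles at~$p$ in cyclic order as $T_1,\dots,T_k$, starting
and ending at the edge $[p,q]$.  Unfold them one after another in~$\C$,
with $p$ at the origin, so that the argument runs from $-\pi-\alpha$ to
$\pi+\alpha$.  (The unfolded triangles overlap, which does not matter.)
Then $T_j$ has vertices $0,a_{j-1},a_j$, and the edge $[p,q]$ appears
twice, ending at the complex conjugate points
\[
a_0=-\ell e^{-i\alpha}\qquad\text{and}\qquad a_k=-\ell e^{i\alpha}.
\]

\begin{definition}[Sliding move]
For small $t>0$, let $M_t$ be the surface obtained from~$M$ by replacing
each $T_j$ with the triangle whose vertices are $-t,a_{j-1},a_j$.
\end{definition}

Since $t$ is real, $|a_0+t|=|a_k+t|$, so the new triangles can be glued
in the same pattern as the old ones.

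\begin{lemma}\label{lem:slide}
For small~$t$, the surface $M_t$ lies in~$\PP_N$.  It tends to~$M$ as
$t\to0$, and
\begin{equation}\label{eq:area}
\area(M_t)=\area(M)-t\,\ell\sin\alpha .
\end{equation}
\end{lemma}

\begin{proof}
For $0<j<k$, the angles of $T_j$ and $T_{j+1}$ at~$a_j$ add up to the
angle between the segments $[a_j,a_{j-1}]$ and $[a_j,a_{j+1}]$, which do
not move.  So only the total angles at $p$ and~$q$ change, and they stay
above~$2\pi$ for small~$t$.  The affine maps between corresponding
triangles give a homeomorphism $M\to M_t$ whose bilipschitz constant
tends to~$1$.  Finally, the area of~$T_j$ changes by
$\frac t2\operatorname{Im}(a_j-a_{j-1})$.  These changes add up to
$\frac t2\operatorname{Im}(a_k-a_0)=-t\,\ell\sin\alpha$.
\end{proof}

\begin{remark}
When $\theta_p<3\pi$, the surface $M_t$ is isometric to the one obtained
in \cite[\S6]{KS} by excising a kite that is exact at~$p$.  Thus the
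deformation is theirs, described in different coordinates.
\end{remark}

\section{First variation of the systole}\label{sec:variation}

Let $f\colon M\to[0,1]$ be affine on each triangle, equal to~$1$ at~$p$
and to~$0$ at all other vertices.  We identify $M$ with~$M_t$ by the
piecewise affine map above, which is $z\mapsto z-tf(z)$ on each~$T_j$.
Write $L_t$ for length in~$M_t$, and $L_0$ for length in~$M$.

A segment $[x,y]\subseteq T_j$ with direction $e^{i\psi}$ has new length
\[
\bigl|y-x-t\,(f(y)-f(x))\bigr|\ \geq\ |y-x|-t\,(f(y)-f(x))\cos\psi ,
\]
by projection onto its old direction.  Call a loop \emph{polygonal} if it
consists of finitely many segments, each contained in a triangle.  Adding
over the segments of such a loop~$\gamma$, we get
\begin{equation}\label{eq:length}
L_t(\gamma)\geq L_0(\gamma)-t\,I(\gamma),
\qquad\text{where}\quad I(\gamma)=\int_\gamma\cos\psi\,df .
\end{equation}
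Only segments in the $T_j$ contribute to~$I(\gamma)$.  The two copies of
$[p,q]$ are conjugate and so give the same value of $\cos\psi$.  Note
also that $I(\gamma)$ does not depend on the orientation of~$\gamma$.

\begin{lemma}\label{lem:sign}
Every systolic loop $\gamma$ of~$M$ satisfies $I(\gamma)\leq0$.
\end{lemma}

\begin{proof}
The loop meets the open disk $\{f>0\}$ in finitely many arcs, and $f$
vanishes at their ends.  An arc that avoids $[p,q)$ unfolds to a straight
segment.  Along it $\psi$ is constant, so it contributes zero.

If an arc meets $[p,q)$, then $\gamma$ contains the free arc $[p,q]$.
Since $\gamma$ is simple, the arc in question runs from $q$ to~$p$, and
then leaves~$p$ along a radial segment of some argument~$\psi$.  Its two
angles at~$p$ are $\pi+\alpha\pm\psi$.  Both are at least~$\pi$, so
$|\psi|\leq\alpha$.  The incoming direction is $e^{\pm i\alpha}$, and $f$
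goes from $0$ to~$1$ and back to~$0$.  The contribution is therefore
$\cos\alpha-\cos\psi\leq0$.
\end{proof}

\begin{proposition}\label{prop:key}
A surface that contains a free arc is not a local minimum of~$\sigma$
on~$\PP_N$.
\end{proposition}

\begin{proof}
Let $\gamma_t$ be a systolic loop of~$M_t$.  Its length is bounded as
$t\to0$, so it lifts to a geodesic arc meeting a bounded number of
triangles of the universal cover.  These triangles are convex.  Hence
$\gamma_t$ is polygonal, with a bounded number of segments.

Choose a sequence $t\to0$ along which the segments of~$\gamma_t$ lie in a
fixed sequence of triangles and their endpoints converge.  The limit
loop~$\gamma$ is noncontractible and has length
$\lim\sys(M_t)=\sys(M)$, so it is systolic.  Moreover
$I(\gamma_t)\to I(\gamma)$, because for each segment either the direction
converges or the increment of~$f$ tends to zero.  By~\eqref{eq:length}
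and Lemma~\ref{lem:sign},
\[
\sys(M_t)=L_t(\gamma_t)\geq\sys(M)-t\,I(\gamma_t)\geq\sys(M)-o(t)
\]
along the sequence.  Since $\sin\alpha>0$, formula~\eqref{eq:area} gives
$\sigma(M_t)<\sigma(M)$ for arbitrarily small~$t$.
\end{proof}

\section{Exploiting the sliding move}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\UU$ and~$\mu$ satisfy~\eqref{eq:local} for either topology.
Choose~$c$ with $\mu<c<\inf_{\partial\UU}\sigma$, and put
$\VV=\UU\cap\{\sigma<c\}$.  Lipschitz convergence implies
Gromov--Hausdorff convergence, so in both cases $\VV$ is open for the
Lipschitz topology.  A path in $\{\sigma<c\}$ avoids $\partial\UU$, and
hence cannot leave~$\UU$.  Thus $\VV$ is a union of path components of
$\{\sigma<c\}$.

By Proposition~\ref{prop:dense}, the set $\VV\cap\PP_N$ is nonempty for
large~$N$, and the infimum~$\mu_N$ of~$\sigma$ on it tends to~$\mu$ as
$N\to\infty$.  By Proposition~\ref{prop:min}, some surface in
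$\VV\cap\PP_N$ realizes~$\mu_N$.  Since $\VV$ is open, this surface has
no free arc, by Proposition~\ref{prop:key}.  It therefore lies
in~$\PP_{\NN_0}$, by Proposition~\ref{prop:free}.  It follows that
$\mu\leq\mu_{\NN_0}\leq\mu_N$ for all large~$N$, so $\mu_{\NN_0}=\mu$.
By Proposition~\ref{prop:min} again, $\mu$ is attained in
$\VV\cap\PP_{\NN_0}$.

Finally, Theorem~\ref{theo:Q} gives
\[
\NN_0\leq16\,(1312\,g^2\log g)^2\leq2^{25}g^4\log^2g
\]
and $\NN_0\leq16\,(8072\,g^2)^2\leq2^{30}g^4$.
\end{proof}

\begin{remark}
The proof bounds the number of singularities by $4m^2+2g-1$.  Let
$\bar Q(g)$ be the largest number of homotopy classes of systolic loops
on a surface in~$\HH_g$.  Then $m\leq2\bar Q(g)$.  Also
$\bar Q(g)\geq3g-3$, as shown by a hyperbolic surface with a pants
decomposition along short geodesics of equal length.  So we also recover
the bound $20\,\bar Q(g)^2$ of \cite[Theorem~8.1]{KS}.
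\end{remark}

\end{document}
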